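\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\mf}{\mathbf{MF}}
\newcommand{\emtt}{\mathbf{emTT}}
\newcommand{\nest}{\mathbf{emTT}_{\mathsf{nest}}}
\newcommand{\nestc}{\mathbf{emTT}^c_{\mathsf{nest}}}
\newcommand{\ar}{\mathbf{A}}
\newcommand{\zt}{\mathbf{Z}_2}
\newcommand{\dbi}{\Delta^1_2\text{-}\mathbf{CA}+\mathbf{BI}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\true}{\;\mathsf{true}}

\title{The classical Minimalist Foundation\\ with nested (co)inductive definitions\\ is as strong as second-order arithmetic}
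\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Minimalist Foundation is equiconsistent with its classical version, and it has been asked whether this survives the addition of inductive and coinductive definitions. We show that it fails for strictly positive definitions that may be \emph{nested}, meaning that their subset parameter can be instantiated with the predicate under definition.

We first prove that, in the presence of excluded middle, such definitions yield the determinacy of every Boolean combination of $\Pi^0_3$ sets. We then show that the classical theory proves exactly the same $\Pi^1_3$ sentences as full second-order arithmetic.

Finally, we interpret the constructive theory in $\dbi$, so that its consistency is provable in Martin-Löf's type theory. Thus excluded middle, without unique choice, can raise a type theory that is predicative in Martin-Löf's sense to the strength of classical analysis.
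\end{abstract}

\section{Introduction}

The subject of this paper is the cost of classical logic in predicative type theory, and in particular its interaction with inductive and coinductive definitions.

In most foundations for constructive mathematics, excluded middle destroys predicativity. It gives every predicate a characteristic relation, unique choice turns that relation into a function, and function spaces then behave as power sets; see \cite{CM}. The Minimalist Foundation $\mf$ of Maietti and Sambin \cite{MS05,M09} does not validate unique choice, so this argument does not apply to it. Maietti and Sabelli \cite{MSab} proved, by a double-negation translation, that its extensional level $\emtt$ is equiconsistent with its classical version. They asked whether this extends to the inductive and coinductive definitions of \cite{MMR21,MMR22}, and the question is taken up again in \cite{CM}. The obstacle is that double negations do not preserve strict positivity.

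Those definitions produce operators on subsets. An inductive cover, for instance, sends $U$ to the subset of basic opens covered by $U$. We consider the extension $\nest$ of $\emtt$ in which such an operator $X$ can be defined, inductively or coinductively, by an arbitrary strictly positive clause on natural numbers. The clause may mention $X(X(U))$, and inductive and coinductive definitions may be interleaved. This is the counterpart for predicates of nested datatypes \cite{BM}, with the iteration rules of \cite{AMU}. Let $\nestc$ be its classical version, and let $\zt$ be full second-order arithmetic. Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item $\nestc$ and $\zt$ prove the same $\Pi^1_3$ sentences. In particular, they are equiconsistent.
\item $\nest$ has a realizability interpretation in $\dbi$, and all its $\Pi^0_2$ theorems are provable there.
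\end{enumerate}
\end{theorem}

Martin-Löf's type theory with well-founded trees and a universe proves the consistency of $\dbi$ \cite{GR}, and hence that of $\nest$. So the obstacle met in \cite{MSab} cannot be removed for strictly positive definitions in general, and giving up unique choice is not enough to make excluded middle harmless. The theorem does not decide the question for the unnested definitions of \cite{MMR21,MMR22} taken on their own.

The source of the strength is determinacy. The expression $X(X(U))$ describes a call followed by a return, so nested definitions describe the winning positions of games played with a stack. A stack can approximate the Turing jump of a play, and this brings $\Pi^0_3$ winning conditions within reach. Classically, one of the two players is in a winning position, and we show how to extract a strategy without impredicative comprehension. A theorem of Montalbán and Shore \cite{MS14} then supplies models of all the finite fragments of $\zt$. Constructively, a realizer already fixes all the choices of one player, and its correctness reduces to well-foundedness conditions.

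The closest earlier results concern fixed points of predicates rather than of operators. Möllerfeld \cite{Mol} showed that the classical arithmetical $\mu$-calculus has the strength of $\Pi^1_2$-$\mathbf{CA}_0$, which is also that of determinacy for Boolean combinations of $\Sigma^0_2$ sets \cite{HM}. Tupailo \cite{Tup} showed that its intuitionistic version is equally strong when positivity is not required to be strict. Hachtman \cite{Hac} related $\Sigma^0_3$ determinacy to monotone induction for $\Pi^1_2$ operators. To our knowledge, strictly positive definitions had not been shown to reach all of $\zt$.

Several of our tools are borrowed. Fixed points of composable operators form Müller-Olm's logic with chop \cite{MO}, whose games were studied by Lange \cite{Lan}. The use of sets of return states is due to Walukiewicz \cite{Wal}. That stacks give winning conditions at the third Borel level was observed in \cite{CDT}, and parity conditions on the permanent part of a stack appear in \cite{LMS}. We also use stage comparison \cite{Mos}, signatures \cite{SE}, and the idea of containers \cite{AAG}.

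\section{The Minimalist Foundation and its nested extension}

We only need the extensional level $\emtt$, whose rules are listed in \cite{M09}. Its types are sets, collections, propositions and small propositions. Sets are generated from $\mathsf{N_0}$, $\mathsf{N_1}$ and small propositions by $\Sigma$, $\Pi$, $+$, $\mathsf{List}$ and quotients. Collections include sets, propositions, the collection $\pow(1)$ of small propositions up to equivalence, and $\pow(A):\equiv A\to\pow(1)$ for each set $A$; they are closed under $\Sigma$. Small propositions do not quantify over proper collections, and only they define subsets. Sets can be eliminated towards all collections, but propositions only towards propositions.

\subsection{Notation}

A superscript $c$ on a theory denotes the addition of excluded middle for all propositions. We put $\N:\equiv\mathsf{List}(\mathsf{N_1})$ and write $n\eps U$ for membership in $U\in\pow(\N)$. We use a pairing bijection $\langle m,n\rangle$ and the join $U\oplus V$ of subsets.

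Formulas of second-order arithmetic are read in $\emtt$ by letting set variables range over $\pow(\N)$. Sequences and strategies are therefore graphs, not type-theoretic functions. Under this reading $\emtt^c$ proves arithmetical comprehension and induction for all formulas. It can also define families of subsets by recursion on lists.

For subsystems of $\zt$ we follow \cite{Sim}. In particular, $\mathbf{BI}$ is transfinite induction for all formulas along well-founded relations on $\N$, and $\mathbf{DC}$ is dependent choice of sets for all formulas.

\subsection{Nested definitions}

We allow contexts to declare \emph{transformer variables} $X$, which stand for strictly positive operators on $\pow(\N)$. They cannot be quantified.

\begin{definition}[Positive expressions]\label{pos}
Let $\Theta$ be a finite set of transformer variables and variables of type $\pow(\N)$. The \emph{$\Theta$-positive} formulas, subsets and transformers are generated by
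\begin{align*}
\varphi &::= \theta \mid t\eps V \mid \varphi\wedge\varphi \mid \varphi\vee\varphi \mid \theta\Rightarrow\varphi \mid (\forall n\in\N)\varphi \mid (\exists n\in\N)\varphi\\
V &::= U \mid \{n\,|\,\varphi\} \mid T(V)\\
T &::= X \mid \lambda U.V \mid \mu X.T \mid \nu X.T
\end{align*}
Here $U$ is a subset variable in $\Theta$, and $X$ is any transformer variable. The \emph{atom} $\theta$ is any small proposition and $t$ is any term of type $\N$, both without free variables from $\Theta$. A variable bound by $\lambda$, $\mu$ or $\nu$ is added to $\Theta$ within its scope.
\end{definition}

A subset $V$ not mentioning $\Theta$ counts as positive, by identifying it with $\{n\,|\,n\eps V\}$. Positivity is preserved when positive expressions are substituted for variables of $\Theta$. By a \emph{transformer} we mean a $\emptyset$-positive one. It is \emph{closed} if it has no free transformer variables; it may still have other parameters.

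A \emph{point} is a pair $a=(U,n)$ with $U\in\pow(\N)$ and $n\in\N$. We write $a\eps T$ for $n\eps T(U)$. For a proposition $I(a)$ depending on a point, $T\subseteq I$ means that $a\eps T$ implies $I(a)$ for all points $a$. We define $I\subseteq T$, $T\subseteq T'$ and $T=T'$ in the same pointwise way.

\begin{definition}\label{theory}
The theory $\nest$ extends $\emtt$ with a term $T(V)\in\pow(\N)$ for each transformer $T$ and each $V\in\pow(\N)$, and with the axioms
\begin{align*}
&(\beta) && (\lambda U.V)(V')=V[V'/U]\\
&\textsf{Mon} && V\subseteq V'\Rightarrow T(V)\subseteq T(V')\\
&\textsf{Fix} && \sigma X.T=T[\sigma X.T/X]\qquad\text{for }\sigma\in\{\mu,\nu\}
\end{align*}
It also has the following rules, where $I$ is any proposition and $X$ is not free in $I$ or in the omitted context.
\[
\textsf{Ind}\;\frac{T\subseteq I\true\;[X,\ X\subseteq I\true]}{\mu X.T\subseteq I\true}
\qquad
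\textsf{Coind}\;\frac{I\subseteq T\true\;[X,\ I\subseteq X\true]}{I\subseteq\nu X.T\true}
\]
Atoms may themselves contain the new terms.
\end{definition}

\begin{remark}
Given an axiom set $(J,C)$ on $\N$ with axioms indexed by numbers, the inductively generated cover is the transformer
\[
\mu X.\lambda U.\{n\,|\,n\eps U\vee\exists i\,(i\eps J(n)\wedge\forall m\,(m\eps C(n,i)\Rightarrow m\eps X(U)))\}.
\]
The positivity relation is obtained dually with $\nu$, and the (co)inductive predicates of \cite{Sab} by omitting $U$. In all these examples $X$ is applied only to $U$.
\end{remark}

\begin{lemma}[Monotonicity]\label{mono}
Let $e$ be a $\Theta$-positive expression, and let $\gamma,\delta$ be substitutions for $\Theta$. Then $\nest$ proves $e\gamma\subseteq e\delta$ from the hypotheses $\gamma(Z)\subseteq\delta(Z)$ for $Z\in\Theta$, where inclusion of formulas means implication. The same holds if, on one side, atoms are replaced by equivalent ones and number terms by equal ones.
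\end{lemma}
\begin{proof}
By induction on $e$. For applications use \textsf{Mon}, and for abstractions use $(\beta)$. For $e\equiv\mu X.T$, apply \textsf{Ind} to $e\gamma$ with invariant $e\delta$: if $X\subseteq e\delta$, the inductive hypothesis and \textsf{Fix} give $T\gamma\subseteq T\delta[e\delta/X]=e\delta$. For $e\equiv\nu X.T$, apply \textsf{Coind} to $e\delta$ with invariant $e\gamma$. The other cases are intuitionistic logic.
\end{proof}

\section{Determinacy in the classical version}

Throughout this section we work in $\nestc$.

\subsection{Duality}

The \emph{dual} $\overline e$ of a positive expression is obtained by exchanging $\wedge$ with $\vee$, $\forall$ with $\exists$, and $\mu$ with $\nu$, by negating atoms, and by sending $\theta\Rightarrow\varphi$ to $\theta\wedge\overline\varphi$. It is again positive. For a point $a=(U,n)$ we put $\overline a:\equiv(\N\setminus U,n)$.

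Two formulas are \emph{disjoint} if they do not both hold, and they \emph{cover} if at least one holds. For subsets these notions are taken elementwise. Two transformers $T,T'$ are disjoint, or cover, if this is so for the formulas $a\eps T$ and $\overline a\eps T'$ at every point $a$. Both relations are symmetric.

\begin{lemma}[Duality]\label{dual}
Let $e$ be $\Theta$-positive, where $\Theta$ contains all transformer variables occurring free outside atoms. If $\gamma(Z)$ and $\delta(Z)$ are disjoint for every $Z\in\Theta$, then so are $e\gamma$ and $\overline e\delta$. If they cover for every $Z\in\Theta$, then so do $e\gamma$ and $\overline e\delta$. In particular, for closed $T$ we have $\overline a\eps\overline T\Leftrightarrow\neg\,a\eps T$.
\end{lemma}
\begin{proof}
By induction on $e$. Formulas are handled by classical logic, applications by \textsf{Mon}, and abstractions by $(\beta)$. By symmetry it remains to consider $e\equiv\mu X.T$. Write $M:\equiv e\gamma$ and $M':\equiv\overline e\delta$.

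For disjointness, apply \textsf{Ind} to $M$ with $I(a):\equiv\neg\,\overline a\eps M'$. If $X\subseteq I$, then $X$ and $M'$ are disjoint. By the inductive hypothesis so are $T\gamma$ and $\overline T\delta[M'/X]=M'$, that is, $T\gamma\subseteq I$.

For covering, apply \textsf{Coind} to $M'$ with $I(a):\equiv\neg\,\overline a\eps M$. If $I\subseteq X$, then $M$ and $X$ cover. By the inductive hypothesis so do $T\gamma[M/X]=M$ and $\overline T\delta$, that is, $I\subseteq\overline T\delta$.
\end{proof}

\subsection{Comparison of stages}

A strategy has to make progress on every inductive definition that it unfolds. We have neither ordinals nor choice with which to measure this progress, so we define the comparison of stages by another nested definition. We write $F[Y]$ for $F[Y/X]$.

\begin{proposition}\label{stage}
Let $M\equiv\mu X.F$ be closed. There are a small relation $\le$ on points and a closed transformer $L_b$, depending on a point $b$, with the following properties, where $a<b$ stands for $a\eps L_b$.
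\begin{enumerate}
\item $a\le b$ is equivalent to $a\eps F[L_b]$. It follows from $a<b$, and it implies $a\eps M$.
\item If $b\eps M$, then $b\le b$.
\item If $(a_m)$ is a sequence of points of $M$ with $a_{m+1}\le a_m$ for all $m$, then for all large $m$ we have $\neg\,a_{m+1}<a_m$ and $L_{a_{m+1}}=L_{a_m}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Code two points $(U,m)$ and $(V,n)$ by the point $(U\oplus V,\langle m,n\rangle)$. A transformer $R$ can then be read as a binary relation $R(a,b)$. Its sections $R(\cdot,b)$ and $R(a,\cdot)$ are transformers, positive in $R$ and in the subset component of the parameter. Hence
\[
S_R(a,b):\equiv R(a,b)\wedge b\eps\overline F[R(a,\cdot)]
\qquad\quad
\Psi_R(a,b):\equiv a\eps F[S_R(\cdot,b)]
\]
define transformers that are positive in $R$. Put
\[
Q:\equiv\mu R.\Psi_R\qquad a\le b:\equiv Q(a,\overline b)\qquad L_b:\equiv S_Q(\cdot,\overline b)
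\]
and let $N_a$ be the dual of $Q(a,\cdot)$. By \textsf{Fix} and Lemma \ref{dual},
\begin{gather*}
a\le b\Leftrightarrow a\eps F[L_b]\qquad\quad b\eps N_a\Leftrightarrow\neg\,a\le b\\
a<b\Leftrightarrow a\le b\wedge\neg\,b\eps F[N_a].
\end{gather*}
The disjointness part of Lemma \ref{dual} also gives, for arbitrary transformers $Z,Z'$:
\begin{equation}\label{meet}
\text{if } b\eps F[Z]\text{ and }\overline b\eps\overline F[Z'],\text{ then } z\eps Z\text{ and }\overline z\eps Z'\text{ for some }z.
\end{equation}

\textit{Transitivity.} Let $J(a,b)$ say that $a\eps M$ and that $b\le c$ implies $a\le c$ for all $c$. We prove by \textsf{Ind} on $Q$ that $a\le b$ implies $J(a,b)$. Assume that $R(a,\overline b)$ implies $J(a,b)$ for all $a,b$, and let $a\eps F[S_R(\cdot,\overline b)]$. Since $S_R(\cdot,\overline b)\subseteq M$, we have $a\eps F[M]=M$.

Now let $b\le c$. To obtain $a\le c$, it is enough by Lemma \ref{mono} to show $S_R(\cdot,\overline b)\subseteq L_c$. So suppose $R(a',\overline b)$ and $\overline b\eps\overline F[R(a',\cdot)]$. The first assumption gives $a'\le c$. The second, with $b\eps F[L_c]$ and \eqref{meet}, gives some $z<c$ with $R(a',\overline z)$. Then $J(a',z)$ holds, so $N_{a'}\subseteq N_z$. As $c$ is not in $F[N_z]$, it is not in $F[N_{a'}]$. Thus $a'<c$.

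This proves point 1 and the transitivity of $\le$. Since $a\le b$ implies $N_a\subseteq N_b$, it follows that $a\le b<c$ implies $a<c$. Moreover, by \eqref{meet},
\begin{equation}\label{below}
\text{if } a<b\text{ and } b\eps F[Z],\text{ then } a\le z\text{ for some } z\eps Z.
\end{equation}
Taking $Z:\equiv L_c$, we see that $a<b\le c$ also implies $a<c$.

\textit{Induction along $<$.} Let $P$ be a proposition that holds at $b\eps M$ whenever it holds at all $a<b$. Let $I(b)$ say that $P(a)$ holds for all $a\le b$. Assume $X\subseteq I$ and $b\eps F[X]$, and let $a\le b$. Every $a'<a$ satisfies $a'<b$, hence $P(a')$ by \eqref{below}. Therefore $P(a)$. So $M\subseteq I$ by \textsf{Ind}. For $b\eps M=F[M]$, \eqref{below} now shows that $P$ holds at all $a<b$, and hence at $b$. Thus $M\subseteq P$. In particular $<$ is irreflexive.

\textit{Comparability.} Call $a$ \emph{comparable} if, for all $b$, either $a\le b$ or $b<a$. If $z$ is comparable, then $N_z=L_z$, because $y<z\le y$ is impossible. Consequently every $y$ satisfies $z<y$ or $y\le z$. Indeed, if $z\le y$ fails then $y<z$, and if $z\le y$ holds but $z<y$ fails then $y\eps F[N_z]=F[L_z]$.

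We show by induction along $<$ that every $a\eps M$ is comparable. Assume that all $z<a$ are. If $y<a$ fails, then no $z<a$ satisfies $y\le z$, and so $L_a\subseteq L_y$. Hence
\begin{equation}\label{comp}
w\le a\text{ and }\neg\,y<a\text{ imply } w\le y.
\end{equation}
If $a\le a$, then \eqref{comp} with $w:\equiv a$ says that $a$ is comparable. Suppose instead that $a$ is not in $F[L_a]$. For each $w\eps F[L_a]$, \eqref{comp} gives $N_w\subseteq L_a$, so $a$ is not in $F[N_w]$, and $w<a$. Thus $F[L_a]\subseteq L_a$. By \textsf{Ind} we get $M\subseteq L_a$, and so $a<a$, which is absurd. This completes the induction, and point 2 follows by irreflexivity.

\textit{Sequences.} Suppose that infinitely many steps of $(a_m)$ are strict, and let $P(a)$ say that no $m$ satisfies $a_m\le a$. If $a_m\le a$, then some later $a_{m'}$ satisfies $a_{m'}<a$, and $P(a_{m'})$ fails by point 2. Induction along $<$ therefore gives $P(a_0)$, contradicting point 2. So eventually no step is strict. From then on $a_m\le a_{m+1}$ by comparability, and $L_{a_m}=L_{a_{m+1}}$ by transitivity.
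\end{proof}

By Lemmas \ref{mono} and \ref{dual}, the relations $\le$ and $<$ do not change when closed transformers occurring in $F$ are replaced by pointwise equal ones.

\subsection{Games with a stack}

In the games below, Players I and II alternately choose natural numbers and produce a sequence $x$.

\begin{theorem}[Determinacy]\label{det}
Let $\psi(x)$ be a Boolean combination of $\Pi^0_3$ formulas, possibly with set parameters. Then $\nestc$ proves that the game in which Player I wins when $\psi(x)$ holds is determined.
\end{theorem}
\begin{proof}
By Hausdorff's normal form, there are a numeral $d$ and formulas
\[
A_i(x)\equiv\forall u\,\exists v\,\forall w\,\rho_i(u,v,x{\restriction}w)\quad(i<d),\qquad A_d\equiv\bot,
\]
with $\rho_i$ bounded, such that $\psi(x)$ holds exactly when the least $i$ with $\neg A_i(x)$ is odd. Denote that least number by $\mathrm{rk}(x)$. Call the odd numbers \emph{favourable} to I and the even ones favourable to II.

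\textit{The stack.} Let $y$ be the binary sequence with $y(\langle i,u,v\rangle)=1$ exactly when $i<d$ and $\forall w\,\rho_i(u,v,x{\restriction}w)$. For a finite sequence $s$, let $y_s$ be the binary word of length $|s|$ defined in the same way from $s$, with $w\le|s|$. The words $y_{x\restriction m}$ converge pointwise to $y$.

For a binary word $r$ and $i<d$, let $\ell_i(r)$ be the greatest $\ell\le|r|$ such that, for all $j\le i$ and $u<\ell$, some $v$ satisfies $r(\langle j,u,v\rangle)=1$. The sequence $\ell_i(y{\restriction}m)$ is nondecreasing, and it is unbounded exactly when $i<\mathrm{rk}(x)$. The \emph{priority} $p(r)$ of a nonempty word is the greatest $i+1$ such that appending the last letter of $r$ increases $\ell_i$, or $0$ if there is no such $i$. Then
\[
\limsup_m\, p(y{\restriction}m)=\mathrm{rk}(x).
\]

A \emph{state} is a pair $(s,r)$ of a finite sequence of moves and a binary word, the \emph{stack}. We identify states with numbers. The initial state $q_0$ consists of two empty sequences. Each state is of exactly one of the following kinds, and we write $q\to q'$ when $q'$ is a successor of $q$.
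\begin{itemize}
\item If $r=y_s$, it is a \emph{move state} of the player whose turn it is. Its successors are obtained by appending a number to $s$.
\item If $r$ is not an initial segment of $y_s$, it is a \emph{pop state}. Its only successor is obtained by deleting the last letter of $r$.
\item If $r$ is a proper initial segment of $y_s$, it is a \emph{push state}. Its only successor is obtained by appending the next letter of $y_s$ to $r$. Its priority is that of the resulting word.
\end{itemize}
Every play $x$ determines an infinite run of states. Call a push \emph{permanent} if its letter is never deleted. By pointwise convergence, the permanent pushes create the words $y{\restriction}1,y{\restriction}2,\dots$, in this order. Hence the greatest priority occurring infinitely often among them is $\mathrm{rk}(x)$.

\textit{The winning region.} Fix a player. Let $\mathrm{Own}$ and $\mathrm{Opp}$ describe the move states of this player and of the opponent. Let $\mathrm{Pop}$ describe the pop states, and $\mathrm{Push}_i$ the push states of priority $i$. These predicates and $\to$ are small. Let $G$ be the transformer $\lambda U.\{q\,|\,\chi\}$, where $\chi$ is the disjunction of
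\begin{align*}
&\mathrm{Own}(q)\wedge\exists q'\,(q\to q'\wedge q'\eps X_0(U))\\
&\mathrm{Opp}(q)\wedge\forall q'\,(q\to q'\Rightarrow q'\eps X_0(U))\\
&\mathrm{Pop}(q)\wedge\exists q'\,(q\to q'\wedge q'\eps U)\\
&\mathrm{Push}_i(q)\wedge\exists q'\,(q\to q'\wedge q'\eps X_i(X_0(U)))\qquad(i\le d).
\end{align*}
Let $\sigma_i$ be $\nu$ if $i$ is favourable to the player, and $\mu$ otherwise. Put
\[
W_{-1}:\equiv G\qquad W_i:\equiv\sigma_iX_i.W_{i-1}\qquad W:\equiv W_d.
\]
The dual of the transformer $W$ for Player I has the binders of the one for Player II. Its body is equivalent to the body for Player II, since push and pop states have a unique successor. We shall use the body only up to equivalence. So, by Lemma \ref{dual}, we may choose the player so that $(U_\epsilon,q_0)\eps W$, where $U_\epsilon$ is $\N$ or $\emptyset$. We show that this player has a winning strategy.

\textit{Signatures.} For a point $a$ we define closed transformers $Y^a_d,\dots,Y^a_0$, in this order. Let $M^a_i$ be $W_i$ with $Y^a_j$ substituted for $X_j$ for all $j>i$. If $\sigma_i=\nu$, put $Y^a_i:\equiv M^a_i$. If $\sigma_i=\mu$, apply Proposition \ref{stage} to $M^a_i$, call the resulting relations $\le^a_i$ and $<^a_i$, and put $Y^a_i:\equiv L_a$.

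If $\sigma_i=\nu$, then $M^a_{i-1}=M^a_i$ by \textsf{Fix}. If $\sigma_i=\mu$, then $M^a_{i-1}$ consists of the points $b\le^a_i a$. In both cases $Y^a_i\subseteq M^a_{i-1}\subseteq M^a_i$, and $a\eps M^a_i$ implies $a\eps M^a_{i-1}$. Therefore:
\begin{enumerate}
\item[(a)] if $a\eps W$, then $a$ belongs to $M^a_{-1}$, which is $G$ with each $X_i$ replaced by $Y^a_i$;
\item[(b)] if $b\eps Y^a_i$, then $b\eps W$, and $b\le^a_j a$ for every $j\ge i$ with $\sigma_j=\mu$; if $\sigma_i=\mu$, then moreover $b<^a_i a$.
\end{enumerate}
We claim that:
\begin{enumerate}
\item[(c)] if $a_0\eps W$ and $a_{m+1}\eps Y^{a_m}_{i_m}$ for all $m$, then $i:\equiv\limsup_m i_m$ is favourable.
\end{enumerate}
Discarding finitely many terms, assume $i_m\le i$ for all $m$. We show that $Y^{a_m}_j$ is eventually independent of $m$, successively for $j=d,\dots,i$. Suppose this is known for the indices above $j$. Then $M^{a_m}_j$ is eventually constant, which suffices if $\sigma_j=\nu$. If $\sigma_j=\mu$, then $\le^{a_m}_j$ and $<^{a_m}_j$ are also eventually constant, and by (a) and (b) a tail of $(a_m)$ satisfies the hypothesis of point 3 of Proposition \ref{stage}. So $Y^{a_m}_j$ is eventually constant, and only finitely many steps are strict at level $j$. If $\sigma_i$ were $\mu$, then by (b) infinitely many steps would be strict at level $i$. Hence $\sigma_i=\nu$, which proves (c).

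\textit{The strategy.} By recursion on lists $h$ of states, extend $U_\epsilon$ to a family of subsets with
\[
U_{h,q}:\equiv Y_0^{(U_h,q)}(U_h).
\]
At a given time of a run, let $q$ be the state and let $h$ list the push states whose letters are still on the stack. Call $a=(U_h,q)$ the \emph{current point}. At a move state of our player, the strategy chooses the least number leading to a successor $q'\eps Y^a_0(U_h)$, and $0$ if there is none. Both $q$ and $h$ are arithmetical in the moves played so far. So the graph of the strategy is given by a small proposition, and is a subset of $\N$.

Consider a play that follows the strategy. The \emph{predecessor} of a current point is the previous current point, except after a pop, when it is the current point just before the matching push. We show by induction on time that a current point $b$ with predecessor $a$ belongs to $Y^a_i$, where $i$ is the priority if $b$ is reached by a push, and $0$ otherwise. By (b) this keeps all current points in $W$, so (a) applies to the previous one, say $(U_h,q)$. Let $q'$ be the new state.
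\begin{itemize}
\item After a move, the claim follows from the first two clauses of $\chi$ and the choice of the strategy.
\item After a push, the last clause gives $q'\eps Y^a_i(Y^a_0(U_h))=Y^a_i(U_{h,q})$.
\item After a pop, $h$ has the form $h',q''$ and the predecessor is $a=(U_{h'},q'')$. The third clause gives $q'\eps U_h=Y^a_0(U_{h'})$.
\end{itemize}

Finally, let $a_0,a_1,\dots$ be the current points at the times when the stack is an initial segment of all later stacks. One passes from such a time to the next by a move, by a permanent push, or by going from a non-permanent push to just after its matching pop. In each case $a_m$ is the predecessor of $a_{m+1}$, and every permanent push occurs in this way. So the hypothesis of (c) holds, with $i_m$ equal to the priority at permanent pushes and to $0$ elsewhere. It follows that $\mathrm{rk}(x)=\limsup_m i_m$ is favourable, and our player wins.
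\end{proof}

We combine this with the following result.

\begin{theorem}[Montalbán and Shore \cite{MS14}]\label{ms}
For each $n\ge1$, $\mathbf{ACA}_0$ proves that determinacy for the $n$-th level of the difference hierarchy over $\Pi^0_3$ sets, with parameters, implies that every set belongs to a countable coded $\beta$-model of $\Delta^1_{n+2}$-$\mathbf{CA}_0$.
\end{theorem}

\begin{corollary}\label{lower}
Every $\Pi^1_3$ theorem of $\zt$ is provable in $\nestc$.
\end{corollary}
\begin{proof}
Suppose that $\zt$ proves $\forall U\,\exists V\,\varphi$, where $\varphi$ is $\Pi^1_1$. Then so does $\Delta^1_{n+2}$-$\mathbf{CA}_0$ for some $n$. In $\nestc$, Theorems \ref{det} and \ref{ms} put any given $U$ in a $\beta$-model of that system. The model contains a witness $V$, and $\varphi$ is absolute for $\beta$-models.
\end{proof}

\section{Interpreting the nested extension in second-order arithmetic}

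Both upper bounds go through an intermediate theory without dependent types.

\subsection{Reduction to an arithmetical theory}

\begin{definition}
The theory $\ar$ is Heyting arithmetic extended with quantifiable set variables and with free transformer variables. A formula is \emph{small} if it has no set quantifiers. The set terms are variables, terms $\{n\,|\,\varphi\}$ with $\varphi$ small, terms $T(V)$ with $T$ formed as in Definition \ref{pos}, and terms $\mathsf{Rec}(t)$ defined from set terms $V$ and $V'(k,U)$ by
\[
\mathsf{Rec}(0)=V\qquad\mathsf{Rec}(k+1)=V'(k,\mathsf{Rec}(k)).
\]
Equality of sets is defined extensionally. The theory has the defining axioms of these terms, induction for all formulas, and the axioms and rules of Definition \ref{theory}.
\end{definition}

Lemma \ref{mono} holds in $\ar$ with the same proof. It follows, by induction on expressions, that all terms and formulas of $\ar$ respect equality of sets.

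\begin{proposition}\label{trans}
$\nest$ is interpretable in $\ar$, and $\nestc$ in $\ar^c$. The interpretation preserves the sentences of second-order arithmetic up to provable equivalence.
\end{proposition}
\begin{proof}
We use the usual interpretation of types as partial equivalence relations on programs (see \cite{Bee}), and attach a set to each program.

\textit{Values.} A \emph{code} is the Gödel number of a closed untyped $\lambda$-term, and $\approx$ is $\beta$-convertibility. Fix encodings of $\star$, pairs, injections and lists, together with their eliminators. By the Church--Rosser theorem, the constructors of each type are injective and distinct up to $\approx$. A \emph{value} is a pair $v=(c,U)$ of a code and a set, and we identify a code $c$ with $(c,\emptyset)$. The components $v_1,v_2$ of $v$ are obtained by projecting $c$ and splitting $U$ as a join. For a code $a$ we put
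\[
U_a:\equiv\{k\,|\,\exists a'\,(a'\approx a\wedge\langle a',k\rangle\in U)\}\qquad v\cdot a:\equiv(c\,a,U_a).
\]

\textit{Terms.} By simultaneous recursion on the pre-syntax, we assign a value $(t^0,t^1)$ to each term, a relation $A^*$ on values to each type, and a formula $\varphi^*$ to each proposition. Square brackets indicate the values given to bound variables.

The code $t^0$ is obtained by erasing types, reading the introduction and elimination of quotients as identity and substitution, and replacing $\mathsf{true}$, $[\varphi]$ and $T(V)$ by $\star$. It depends only on the codes of the free variables. For the set components, we put
\begin{gather*}
\langle a,b\rangle^1:\equiv a^1\oplus b^1\qquad [\varphi]^1:\equiv\{k\,|\,\varphi^*\}\\
(\lambda x.b)^1:\equiv\{\langle c,k\rangle\,|\,k\in b^1[c]\}\qquad \mathsf{Ap}(f,a)^1:\equiv(f^1)_{a^0}.
\end{gather*}
The eliminators of $\Sigma$, of quotients and of $\mathsf{N_1}$ evaluate their branch at the two components, at the representative, and at no argument, respectively. The eliminator of a sum, applied to $z$ with branches $a$ and $b$, has set component
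\[
\{k\,|\,\exists c\,(z^0\approx\mathsf{inl}\,c\wedge k\in a^1[c])\vee\exists c\,(z^0\approx\mathsf{inr}\,c\wedge k\in b^1[c])\}.
\]
For the eliminator of lists, $\mathsf{Rec}$ defines a set $H_s$ by iterating the set components of the branches along a finite sequence $s$ of codes. At the argument $l$ we take the union of the $H_s$ such that $l^0$ converts to the list $s$. The remaining constructors of $\emtt$ have empty set component.

\textit{Types.} For $v=(c,U)$ and $v'=(c',U')$ we define
\begin{align*}
\mathsf{N_0}^*(v,v')&:\equiv\bot\\
\mathsf{N_1}^*(v,v')&:\equiv c\approx\star\wedge c'\approx\star\\
\pow(1)^*(v,v')&:\equiv(0\in U\Leftrightarrow0\in U')\\
((\Sigma x\in A)B)^*(v,v')&:\equiv A^*(v_1,v_1')\wedge B^*[v_1](v_2,v_2')\\
((\Pi x\in A)B)^*(v,v')&:\equiv\forall a,a'\,(A^*(a,a')\Rightarrow B^*[a](v\cdot a,v'\cdot a'))\\
(A/R)^*(v,v')&:\equiv A^*(c,c)\wedge A^*(c',c')\wedge R^*[c,c'].
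\end{align*}
The clause for $\Pi$ also covers $\pow(A)$. Elements of sums and lists are related when their codes convert to the same constructors with related entries. A proposition $\varphi$, viewed as a type, relates any two values under the condition $\varphi^*$.

The map $\varphi\mapsto\varphi^*$ commutes with the connectives and interprets equality on $A$ by $A^*$. A quantifier over a set $A$ ranges over the codes in the domain of $A^*$. A quantifier over a proper collection ranges over the values in its domain. Thus sets and small propositions receive small formulas.

\textit{Transformers.} Let $\underline n$ be the code of the $n$-th numeral, and put
\[
U^\flat:\equiv\{n\,|\,0\in U_{\underline n}\}\qquad U^\sharp:\equiv\{\langle\underline n,0\rangle\,|\,n\in U\}.
\]
Two values are related by $\pow(\N)^*$ exactly when their set components have the same image under $\flat$, and $(U^\sharp)^\flat=U$. So $\pow(\N)$ is identified with the sets of $\ar$. We translate a positive expression $e$ to a positive expression $e^\flat$ of $\ar$ as follows. Atoms are translated by $*$, bound number variables range over numerals, and $t\eps V$ becomes $\exists n\,(t^0\approx\underline n\wedge n\in V^\flat)$. The rest is unchanged. We put $T(V)^1:\equiv(T^\flat((V^1)^\flat))^\sharp$.

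\textit{Validity.} By induction on expressions, using Lemma \ref{mono} under fixed points, all these translations are invariant under $\approx$ and commute with substitution. On well-typed positive expressions, the translation $\flat$ agrees with the general one. Call two environments for a context related if they give related values to each ordinary variable and agree on transformer variables. By induction on derivations, $\ar$ proves the following for related environments.
\begin{itemize}
\item A type receives the same partial equivalence relation in both. For a set, this relation ignores the set components of its arguments.
\item Equal types receive the same relation.
\item A term, or two equal terms, receive related values.
\end{itemize}
The computation rules follow from those of the $\lambda$-calculus and of $\mathsf{Rec}$. Here a bound variable ranging over a set may be given the empty set component, by the first and third items. The elimination rule for lists uses induction on the length. Extensionality, equality reflection, effectiveness of quotients and proof irrelevance hold by the definition of the relations. The logical rules, including excluded middle when present, become the same rules in $\ar$ or $\ar^c$. So do the rules of Definition \ref{theory}, under the identification given by $\flat$ and $\sharp$. That identification also proves the last claim.
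\end{proof}

\subsection{The classical interpretation}

Transformers are third-order objects. They can nevertheless be handled in $\zt$, because membership in a fixed point always has a countable certificate.

\begin{proposition}\label{upper}
$\ar^c$ is interpretable in $\zt+\mathbf{DC}$, with numbers and sets interpreted as themselves.
\end{proposition}
\begin{proof}
By a \emph{class} we mean a formula $Y(U,n)$, possibly with parameters, that is upward closed in $U$. We interpret transformer variables by classes, and write $T[Y]$ for the interpretation of $T$ when $X$ is interpreted by $Y$. All set terms denote sets, by full comprehension and induction.

A countable family $s=(a_i)_{i\in D}$ of points is coded by a set. Let ${\uparrow}s$ be its upward closure. We define:
\begin{itemize}
\item $a\in\nu X.T$ if there is $s$ such that $a\in{\uparrow}s$ and $a_i\in T[{\uparrow}s]$ for all $i\in D$;
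\item $a\in\mu X.T$ if there are $s$ and a well-founded relation $\prec$ on $D$ such that $a\in{\uparrow}s$ and $a_i\in T[{\uparrow}(a_j)_{j\prec i}]$ for all $i\in D$.
\end{itemize}
By induction on expressions, every transformer denotes a class, and positive expressions are monotone in their variables. A second induction shows:
\begin{quote}
$(*)$ if an instance of an $X$-positive expression holds when $X$ is interpreted by $Y$, then it holds when $X$ is interpreted by ${\uparrow}s$, for some countable $s\subseteq Y$.
\end{quote}
For $X$ itself take a single point. For a universal quantifier, use countable choice and take the union. For $n\in T(V)$, take the union of a family for the point $(V,n)$ of $T$ and of families for all the elements of $V$. For a fixed point, take the union of families for the countably many conditions in a certificate. The other cases are immediate.

The class $\mu X.T$ is closed under $T$. Indeed, if $a\in T[\mu X.T]$, choose $s$ by $(*)$, choose certificates for its members, and put $a$ on top of their disjoint sum. It is also contained in every class $Y$ with $T[Y]\subseteq Y$, by induction along $\prec$.

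The class $\nu X.T$ is contained in $T[\nu X.T]$ by monotonicity. It also contains every class $Y$ with $Y\subseteq T[Y]$. Indeed, given $a\in Y$, use $(*)$ and $\mathbf{DC}$ to find countable $s_k\subseteq Y$ with $s_0=\{a\}$ and $s_k\subseteq T[{\uparrow}s_{k+1}]$. Their union is a certificate. The axiom \textsf{Fix} now follows by Tarski's argument.

We prove soundness by induction on derivations, for all assignments of classes to the transformer variables. For \textsf{Ind}, apply the inductive hypothesis to the class
\[
Y(U,n):\equiv\forall U'\,(U\subseteq U'\Rightarrow I(U',n)).
\]
It gives $T[Y]\subseteq I$. Since $T[Y]$ is upward closed, $T[Y]\subseteq Y$, and so $\mu X.T\subseteq I$. For \textsf{Coind}, take $Y$ to be the upward closure of $I$. Then $I\subseteq T[Y]$, hence $Y\subseteq T[Y]$, and so $I\subseteq\nu X.T$.
\end{proof}

\subsection{The realizability interpretation}

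In this subsection the metatheory is $\dbi$. There, the total operations on sets with $\Sigma^1_2$ graph include the accessible part of a relation. They are closed under composition, primitive recursion, and the formation of $\N$-indexed families \cite[Chapter VII]{Sim}. All the sets defined below are obtained from the environment by such operations.

\begin{proposition}\label{real}
Every theorem of $\ar$ is realized, provably in $\dbi$.
\end{proposition}
\begin{proof}
\textit{The interpretation.} Write $e\cdot x$ for Kleene application and let $\Omega:\equiv\N\times\N$. A set term denotes a subset $P$ of $\Omega$, and $r$ realizes $n\in P$ when $(n,r)\in P$. Connectives and number quantifiers have Kleene's clauses. Set quantifiers are uniform: they range over the subsets of $\Omega$ and do not affect the realizer. The term $\{n\,|\,\varphi\}$ denotes the set of $(n,r)$ such that $r$ realizes $\varphi(n)$, and $\mathsf{Rec}$ is interpreted by primitive recursion. Logic, induction and the defining axioms of these terms are then realized as usual.

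A transformer denotes a pair $(C,E)$ with $C\subseteq\Omega$ and $E\subseteq\Omega\times\Omega$. We write $E[a]$ for $\{b\,|\,(a,b)\in E\}$. For a program $g$, let $g^{-1}P$ be the set of $(m,p)$ such that $g\cdot(m,p)$ is defined and $(m,g\cdot(m,p))\in P$. Then
\[
\langle e,g\rangle\text{ realizes } n\in(C,E)(P)\quad\text{iff}\quad(n,e)\in C\text{ and } E[(n,e)]\subseteq g^{-1}P.
\]
The axiom \textsf{Mon} is realized, uniformly in $(C,E)$, by composing $g$ with the given realizer of the inclusion.

Call the \emph{main part} of a variable's value the set $P$ for a set variable, and the set $C$ for a transformer variable. We define the denotations of $\Theta$-positive expressions together with the \emph{calls} that a realizer makes to each $Z\in\Theta$. These calls are elements of $\Omega$. We maintain two properties.
\begin{enumerate}
\item[(i)] A candidate realizes a formula, or belongs to a subset, or to the component $C$ of a transformer, exactly when it does so with the main part of $Z$ replaced by $\Omega$ and all its calls to $Z$ lie in the main part of $Z$.
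\item[(ii)] The calls, and the component $E$ of a transformer, do not depend on the main parts of the variables in $\Theta$. They are monotone in the components $E$ of the transformer variables in $\Theta$, and commute with increasing unions of these.
\end{enumerate}

Atoms make no calls. For $t\in V$, the realizer $r$ makes the calls of $(t,r)$ in $V$. For a conjunction we take the calls of both components, and for $\vee$ and $\exists$ those of the selected component. For $\forall$ and $\theta\Rightarrow\varphi$, we take the calls of all the defined values of the realizer at numbers, or at realizers of $\theta$. In $\{n\,|\,\varphi\}$, the pair $(n,r)$ makes the calls of $r$ in $\varphi(n)$. In the expression $Z$, an element $a\in\Omega$ calls just $a$, and in any other variable it makes no calls to $Z$.

In $T(V)$, the pair $(n,\langle e,g\rangle)$ makes the calls of $(n,e)$ in $T$. It also makes the calls of $(m,g\cdot(m,p))$ in $V$, when defined, for all $(m,p)\in E[(n,e)]$, where $E$ is the second component of $T$.

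In $\lambda U.V$, the pair $(n,e)$ makes the calls of $(n,e\cdot0)$ in $V$, when defined. Its calls to $U$ form $E[(n,e)]$. It belongs to $C$ when $(n,e\cdot 0)$ is defined and belongs to $V$ with $U$ interpreted by $\Omega$. In all these cases (i) and (ii) follow from the inductive hypothesis. Moreover, by (i) for $U$,
\begin{equation}\label{lam}
\langle e,g\rangle\text{ realizes } n\in(\lambda U.V)(P)\quad\text{iff}\quad e\cdot0\text{ realizes } n\in V[g^{-1}P/U].
\end{equation}

For $\sigma X.T$, let $\Phi(Y)$ be the denotation of $\lambda U.T(U)$ when $X$ is interpreted by $Y$. Put $E^0:\equiv\emptyset$, let $E^{k+1}$ be the second component of $\Phi(\Omega,E^k)$, and let $E^*:\equiv\bigcup_kE^k$. By (ii), $\Phi(\Omega,E^*)$ has the form $(K,E^*)$. Write $b\prec a$ when $a$ makes the call $b$ to $X$ in this denotation. By (i) and (ii), for every $C$,
\begin{equation}\label{phi}
\Phi(C,E^*)=(\{a\in K\,|\,b\in C\text{ for all }b\prec a\},\,E^*).
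\end{equation}
Let $C_\nu$ consist of those $a$ whose descendants under $\prec$, including $a$ itself, all lie in $K$. Let $C_\mu$ consist of the $\prec$-accessible elements of $C_\nu$. Then $\sigma X.T$ denotes $(C_\sigma,E^*)$, which is a fixed point of $\Phi$ by \eqref{phi}.

The calls of $a$ to a variable $Z$ in $\sigma X.T$ are the calls to $Z$ made by all the descendants of $a$ in $\Phi(\Omega,E^*)$. Since $E^*$ and $\prec$ do not depend on the main part of $Z$, property (i) passes from $K$ to $C_\sigma$. Property (ii) is preserved by the iteration defining $E^*$ and by taking descendants. This completes the definition. An expression makes no calls to a variable that is not free in it, and a direct induction shows that the interpretation commutes with substitution.

\textit{The fixed-point rules.} By \eqref{lam} and \textsf{Mon}, realizers for $T$ and for $\lambda U.T(U)$ are uniformly convertible into each other. In one direction, $r$ is sent to $\langle\Lambda z.r,\mathrm{id}\rangle$, where $\mathrm{id}\cdot(m,p)=p$. This realizes \textsf{Fix}.

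For \textsf{Ind}, the premise gives a program $h$ such that, for every $Y$, if $c$ realizes $Y\subseteq I$ then $h\cdot c$ realizes $\Phi(Y)\subseteq I$. By the recursion theorem choose $c$ with $c\cdot x\simeq(h\cdot c)\cdot x$. We show by induction along $\prec$ on $a=(n,e)\in C_\mu$ that $c\cdot(n,\langle e,g\rangle)$ realizes $I(P,n)$ whenever $E^*[a]\subseteq g^{-1}P$. This is an instance of $\mathbf{BI}$. The inductive hypothesis says that $c$ realizes $Y\subseteq I$ for $Y:\equiv(\{b\,|\,b\prec a\},E^*)$. By \eqref{phi}, $\langle e,g\rangle$ realizes $n\in\Phi(Y)(P)$, and the claim follows from the property of $h$.

For \textsf{Coind}, the premise gives $h$ such that, if $c$ realizes $I\subseteq Y$, then $h\cdot c$ realizes $I\subseteq T$ with $X$ interpreted by $Y$. Choose $c$ with
\[
c\cdot x=\langle\Lambda z.(h\cdot c)\cdot x,\mathrm{id}\rangle.
\]
This program is total, so it realizes $I\subseteq(\Omega,\emptyset)$. By \eqref{lam}, whenever it realizes $I\subseteq Y$, it also realizes $I\subseteq\Phi(Y)$. By induction on $k$ it realizes $I\subseteq(\Omega,E^k)$ for all $k$, and hence $I\subseteq(\Omega,E^*)$. A second induction shows that it realizes $I\subseteq\Phi^k(\Omega,E^*)$ for all $k$. By \eqref{phi}, these pairs all have second component $E^*$, and their first components intersect to $C_\nu$. So $c$ realizes $I\subseteq\nu X.T$.

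\textit{Abstractions.} We realize $(\beta)$ for $\lambda U.V$ by induction on the size of $V$. By \eqref{lam}, it is enough to realize the monotonicity of $V$ in $U$. This is derived in Lemma \ref{mono} from the rules already treated and from instances of $(\beta)$ for the abstractions occurring in $V$, which are smaller.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
One half of point 1 is Corollary \ref{lower}. Conversely, by Propositions \ref{trans} and \ref{upper}, a sentence of second-order arithmetic provable in $\nestc$ is provable in $\zt+\mathbf{DC}$. That theory is conservative over $\zt$ for $\Pi^1_3$ sentences \cite[Section VII.6]{Sim}.

Point 2 follows from Propositions \ref{trans} and \ref{real}, since a realized $\Pi^0_2$ sentence is true.
\end{proof}

\begin{corollary}
$\nestc$ proves the consistency of $\nest$. If $\zt$ is consistent, then it does not prove that the consistency of $\nest$ implies that of $\nestc$.
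\end{corollary}
\begin{proof}
$\zt$ proves the consistency of $\dbi$, and the interpretations of Propositions \ref{trans} and \ref{real} transform derivations primitive recursively. So $\zt$ proves the consistency of $\nest$, and so does $\nestc$ by Corollary \ref{lower}. If $\zt$ proved the implication, then $\nestc$ would prove its own consistency. It would thus be inconsistent, and so would $\zt$ by Theorem \ref{main}.
\end{proof}

\begin{remark}
In the classical interpretation, every element of $\N\to\N$ is computable, while the characteristic relation of the halting problem exists. So, if $\zt$ is consistent, $\nestc$ does not prove unique choice.
\end{remark}

\begin{remark}
Theorem \ref{det} and the upper bound in Theorem \ref{main} do not use Theorem \ref{ms}. Together they give another proof of the result of \cite{MS12} that $\zt$ proves determinacy for each finite level of the difference hierarchy over $\Pi^0_3$ sets. They do not recover the level-by-level bounds obtained there.
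\end{remark}

\section{Conclusions}

We have determined the strength of the classical Minimalist Foundation with nested strictly positive definitions: it is that of full second-order arithmetic. Its constructive version stays within the reach of Martin-Löf's type theory. No translation in the style of Gödel and Gentzen can therefore reduce the former to the latter, and an equiconsistency result for (co)inductive definitions must rely on more than their strict positivity.

Two questions are left open here. The first concerns definitions of higher order, whose parameters are themselves transformers. Iterating the use of a stack suggests that their classical version reaches the Calculus of Constructions, but we have not proved this, nor a predicative bound for their constructive version. The second concerns impredicative type theory. Carneiro \cite{Car} has shown that the Calculus of Inductive Constructions with excluded middle, and without choice, proves the consistency of $\mathbf{ZF}$. Our methods do not decide whether that calculus is equiconsistent with its classical version.

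\end{document}
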